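\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\APS}{\operatorname{APS}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\mathsf{err}}

\title{Ordinal MMS Allocations for Chores and Goods:\\
Polylogarithmic Slack Is Sufficient and Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how close $d$ can be to the number $n$ of additive agents if every agent must receive her $1$-out-of-$d$ maximin share (MMS).
We show that the required slack $|d-n|$ lies between $\Omega(\log n)$ and $O(\log^2 n)$, for both chores and goods and for any number of items.
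The previous upper bounds were $\tilde O(n^{2/3})$ for chores and $O(\sqrt{n\log n})$ for goods, and a slack of one had not been ruled out.
When the agents' optimal partitions have bundles of bounded size, we obtain the tight bound $\Theta(\log n)$.
Our results also give $O(\log^2 n)$-AMMS allocations of chores, show that exact MMS can require $\Omega(\log n)$ disposals, and nearly determine the entitlement slack needed for exact AnyPrice shares.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the fair allocation of $m$ indivisible items, either all chores or all goods, among $n$ agents with additive preferences.
An agent's \emph{$1$-out-of-$d$ maximin share} is what she can secure by cutting the items into $d$ bundles and taking the worst one.
The case $d=n$ is the maximin share (MMS) of Budish~\cite{Bud11}.
It cannot always be given to all agents at once, either for goods~\cite{KPW18} or for chores~\cite{ARSW17}.

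\emph{Ordinal approximation} weakens the benchmark by taking $d>n$ for goods and $d<n$ for chores.
We call $|d-n|$ the \emph{slack}.
Budish proposed $d=n+1$ for goods, and it has often been asked whether this is always achievable and, if not, how much slack is needed; see~\cite{EG26} for the history.
For goods, the linear bounds $d=\lfloor 3n/2\rfloor$~\cite{HSS22g} and $d=4\lceil n/3\rceil$~\cite{AGST24} were recently improved to $d=n+O(\sqrt{n\log n})$ by Ezra and Garbuz~\cite{EG26}.
For chores, $d=\lfloor3n/4\rfloor$~\cite{HSS22c} and $d=\lfloor9n/11\rfloor$~\cite{GHS25} were improved to $d=n-\tilde O(n^{2/3})$ by Lin, Wu, and Zhou~\cite{LWZ26}.
None of these works excludes a slack of one.

Two other relaxations for chores keep the benchmark $d=n$.
The first allows some chores to be \emph{disposed of}~\cite{BRS25,MW26}.
The second, $\alpha$-AMMS, gives MMS to all agents but one, whose cost may be $\alpha$ times her MMS~\cite{QWZZ26}.
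Lin, Wu, and Zhou~\cite{LWZ26} achieve $\tilde O(n^{3/4})$ disposals and $\alpha=\tilde O(n^{2/3})$.

\subsection{Our Results}

We show that the required slack is polylogarithmic, with an exponent between one and two.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Every instance with $n$ agents admits a $1$-out-of-$d$ MMS allocation, where $d=n-\lceil C\log^2n\rceil$ for chores and $d=n+\lceil C\log^2n\rceil$ for goods.
\item[(b)] Some instance with $n$ agents admits no $1$-out-of-$d$ MMS allocation, where $d=n-\lfloor c\log n\rfloor$ for chores and $d=n+\lfloor c\log n\rfloor$ for goods. In these instances, every bundle of every optimal $d$-partition has at most five items.
\end{enumerate}
\end{theorem}

If the optimal partitions have bundles of at most $s$ items, then slack $O(s\log n)$ suffices (Theorem~\ref{thm:bounded}).
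Part~(b) is therefore tight for every fixed $s\ge5$.
The table compares our bounds with earlier ones.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llll@{}}
\toprule
Quantity & Previous upper bound & Our upper bound & Our lower bound\\
\midrule
Slack for chores & $\tilde O(n^{2/3})$~\cite{LWZ26} & $O(\log^2n)$ & $\Omega(\log n)$\\
Slack for goods & $O(\sqrt{n\log n})$~\cite{EG26} & $O(\log^2n)$ & $\Omega(\log n)$\\
AMMS ratio & $\tilde O(n^{2/3})$~\cite{LWZ26} & $O(\log^2n)$ & \\
Disposals & $\tilde O(n^{3/4})$~\cite{LWZ26} & $O(\lceil m/n\rceil\log^2n)$ & $\Omega(\log n)$\\
\bottomrule
\end{tabular}
\end{center}

We highlight two further consequences.
\begin{itemize}
\item In the AMMS guarantee, the exceptional agent can be prescribed. Alternatively, any prescribed set of $\Theta(\log^2n)$ agents can receive $2$-MMS while all others receive MMS (Appendix~\ref{app:amms}).
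\item For goods with entitlements summing to at most $1-\varepsilon$, every agent can receive her exact AnyPrice share if each entitlement is at most a constant times $\varepsilon/\log^2(1/\varepsilon)$ (Theorem~\ref{thm:goods}).
Ezra and Garbuz~\cite{EG26} proved that a cap of order $\varepsilon^2/\log(1/\varepsilon)$ suffices and that the cap must be $O(\varepsilon)$.
Thus the correct exponent of $\varepsilon$ is one.
\end{itemize}

Unlike the lotteries of~\cite{LWZ26}, our allocations carry no ex-ante guarantee, and our disposal bound is weaker than theirs when $m$ is very large.
The gap between $\log n$ and $\log^2n$ for unrestricted bundles remains open.

\subsection{A Technical Overview}

\paragraph{Upper bounds.}
In an identically ordered instance, each agent can choose a uniformly random bundle of her optimal partition.
We need to round these choices while controlling the load on every prefix of the item order.
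Each round preserves the load at a few checkpoints and halves the number of fractional variables.
The difficulty is that bundles with many items cause large errors.
For chores, we observe that an error of about $2^a$ items arises only where some agent finds the items as cheap as $2^{-a}$.
At each of $O(\log n)$ cost scales, we therefore reserve the $O(\log n)$ agents for whom the items become that cheap first.
They can absorb the errors made by everyone else.

\paragraph{Lower bound.}
We start from the nodes of a binary tree of depth $D=\Theta(\log n)$, listed in preorder, inorder, and postorder.
Suppose that each node of level $\ell$ has weight $\beta_\ell\le1/2$.
Then every integral rounding has prefix error $\Omega(\sum_\ell\beta_\ell)$ in one of the three orders.

The obstacle to using this example is that every agent must have a perfect \emph{integral} partition of her own.
We use one type of agent for each level.
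The partition of type $\ell$ uses each node of level $\ell$ exactly $h=\Theta(D)$ times and uses no other node.
Three gadgets force every nearly fair allocation to imitate a well-spread mixture of these partitions.
\emph{Cycles} ensure that the partition of type $\ell$ is used in a single proportion $\theta_\ell$ throughout the instance.
A \emph{grid} ensures that $\theta_\ell=O(1/D)$, since only a $1/D$ fraction of the agents have type $\ell$.
Both gadgets make errors far larger than $D$.
The third gadget therefore repeatedly \emph{splits} each unit in two, which scales these errors down before they reach the tree.
The allocation must then round the weights $\beta_\ell=h\theta_\ell$, and it loses $\Omega(D)$ bundles.

\subsection{Other Related Work}

\paragraph{Checkpoint rounding.}
Our upper bounds descend from the bin-packing algorithm of Karmarkar and Karp~\cite{KK82}.
The cost scales for chores follow the grouping of Eisenbrand, Kakimura, Rothvo{\ss}, and Sanit\`a~\cite{EKRS10}, in which all bins are alike.
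Feige and Grinberg~\cite{FG26a} introduced checkpoint rounding for approximate MMS allocations of goods.
It was then shown that the multiplicative MMS ratio tends to one, for goods~\cite{FG26b,LLTWZ26} and for chores~\cite{LLTWZ26}.
The rounding loop in Section~\ref{sec:goods} is that of~\cite{FG26a}, as presented in~\cite{LLTWZ26}, where leftover capacity is also used to serve the dropped agents.
For goods, those arguments readily give slack polylogarithmic in $m$.
Our addition there is to remove the dependence on $m$, using the fractional tails of~\cite{EG26}, and to allow arbitrary entitlements.

\paragraph{Discrepancy and lower bounds.}
Newman, Neiman, and Nikolov~\cite{NNN12} first proved that three permutations can have logarithmic discrepancy, and Eisenbrand, P\'alv\"olgyi, and Rothvo{\ss}~\cite{EPR13} connected this question to bin packing.
Lemma~\ref{lem:tree} is an elementary statement of the same kind; our contribution is its embedding into MMS.
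The configuration LP for bin packing was recently shown to have an unbounded additive gap~\cite{OAI26}, which is at least $\Omega(\log^*n)$~\cite{Dor26}.
Such gaps do not by themselves give MMS lower bounds, because identical agents can always receive their MMS.
Perturbing a common valuation to obtain a counterexample goes back to~\cite{KPW18}.

\section{Preliminaries}

Write $[t]=\{1,\ldots,t\}$, and let $\log$ denote the binary logarithm.
The agents are $N=[n]$ and the items are $M=[m]$.
Agent $i$ has a nonnegative additive cost function $c_i$ for chores, or valuation $v_i$ for goods.
An allocation is a partition $(X_1,\ldots,X_n)$ of $M$.
With $(P_1,\ldots,P_d)$ ranging over the $d$-partitions of $M$, define
\[
\MMS_i^d=\min_{P}\max_{j}c_i(P_j)\quad\text{for chores},
\qquad
\MMS_i^d=\max_{P}\min_{j}v_i(P_j)\quad\text{for goods}.
\]
An allocation is $1$-out-of-$d$ MMS if every agent has $c_i(X_i)\le\MMS_i^d$, respectively $v_i(X_i)\ge\MMS_i^d$.
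For goods, the \emph{AnyPrice share} $\APS_i(b)$ is the largest $\tau$ for which some distribution over bundles of value at least $\tau$ contains each good with probability at most $b$~\cite{BEF24}.
Clearly $\APS_i(1/d)\ge\MMS_i^d$.

For the upper bounds, the standard reduction~\cite{BK20} lets us assume that the instance is identically ordered (IDO), meaning that $c_i(t)$ or $v_i(t)$ is nonincreasing in $t$ for every $i$.
We extend costs and values linearly to vectors $y\in\mathbb R_{\ge0}^m$ and write $y[t]=\sum_{e\le t}y(e)$.
A \emph{request} is a vector in $\mathbb Z_{\ge0}^m$.

\begin{lemma}\label{lem:requests}
Let $Y_1,\ldots,Y_n$ be requests in an IDO instance.
For chores, if $\sum_iY_i[t]\ge t$ for all $t\in[m]$, then some allocation has $c_i(X_i)\le c_i(Y_i)$ for all $i$.
For goods, if $\sum_iY_i[t]\le t$ for all $t\in[m]$, then some allocation has $v_i(X_i)\ge v_i(Y_i)$ for all $i$.
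\end{lemma}
\begin{proof}
List the requested items, with multiplicity, in nondecreasing order of index.
Give item $t$ to the owner of the $t$-th entry.
For chores, this entry exists and is at most $t$.
For goods, there are at most $m$ entries and the $t$-th is at least $t$; leftover goods are assigned arbitrarily.
\end{proof}

For $y\in\mathbb R_{\ge0}^m$, define requests $y^\downarrow,y^\uparrow$ by $y^\downarrow[t]=\lfloor y[t]\rfloor$ and $y^\uparrow[t]=\lceil y[t]\rceil$.
With $v_i(m+1)=0$, we have $v_i(y)=\sum_t(v_i(t)-v_i(t+1))\,y[t]$. Hence
\begin{equation}\label{eq:floor}
v_i(y)-v_i(1)\le v_i(y^\downarrow)\le v_i(y)\le v_i(y^\uparrow),
\end{equation}
and the same holds for costs.

In our linear programs, each agent has her own list of \emph{options} $B\in\mathbb R_{\ge0}^m$ with weights $z_B\ge0$.
The \emph{load} at $t$ is $\sum_Bz_BB[t]$, summed over the options of all agents.

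\begin{lemma}\label{lem:vertex}
Suppose that each agent's weights are constrained to sum to one, or to at most one, and that there are $K$ further linear constraints.
Then every vertex has at most $2K$ fractional weights.
\end{lemma}
\begin{proof}
If a vertex has $F$ fractional weights, the tight constraints have rank $F$ on these coordinates.
A tight agent constraint that involves one fractional weight involves at least two.
Thus $F\le F/2+K$.
\end{proof}

\section{Allocations with Polylogarithmic Slack}\label{sec:upper}

We remove the dependence on $m$ by treating the late items as divisible.
Fix a cutoff $R$, and add zero items so that $m>R$ and item $m$ has zero cost or value for everyone.
Let $T=M\setminus[R]$ be the \emph{tail}.
A bundle $P$ of agent $i$ gives the option
\begin{equation}\label{eq:option}
B=\one_{P\setminus T}+\lambda_B\one_T,
\end{equation}
where $\lambda_B$ is the fraction of her cost or value for $T$ that lies in $P$.
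If her cost or value for $T$ is zero, we let $\lambda_B$ be $1/d$ in Section~\ref{sec:chores} and $0$ in Section~\ref{sec:goods}.
In all cases, $B$ has the same cost or value as $P$.

\subsection{Chores}\label{sec:chores}

\begin{theorem}\label{thm:chores}
Every chores instance admits a $1$-out-of-$d$ MMS allocation with $d=n-O(\log^2n)$.
\end{theorem}
\begin{proof}
Set $R=n^2$, $A=\lceil\log R\rceil$, $k=20(A+2)$, and $d=n-1-(A+1)k$.
We may assume that $n$ is large enough that $d\ge1$.
If some agent has $\MMS_i^d=0$, she can take all chores.
Otherwise, scale so that $\MMS_i^d=1$ for all $i$.

\paragraph{Reserving agents.}
Let $t_i(a)$ be the first chore of cost at most $2^{-a}$ to agent $i$.
For $a=0,\ldots,A$ in turn, reserve the $k$ agents with the smallest $t_i(a)$ among those not yet reserved.
The remaining $d+1$ agents are \emph{ordinary}.
Let $t_a$ be the minimum of $t_i(a)$ over ordinary agents, so that $1=t_0\le\cdots\le t_A$.
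Put $a(t)=\max\{a:t_a\le t\}$.

An agent reserved at step $a$ has $t_i(a)\le t_a$.
She requests $2^a$ copies of chore $t_a$, at cost at most one.
The reserved agents therefore contribute at least $k2^{a(t)}$ to the prefix $[t]$.

Let $I=\{t\le R:a(t)<A\}$.
For $t\in I$ we have $t<t_{a(t)+1}$, so every ordinary agent has $c_i(t)>2^{-a(t)-1}$.
Each option $B$ of cost at most one to an ordinary agent thus satisfies
\begin{equation}\label{eq:size}
\sum_{t\in I}2^{-a(t)}B(t)\le2.
\end{equation}

\paragraph{Rounding.}
Give each ordinary agent the $d$ options~\eqref{eq:option} of her optimal partition, each with weight $1/d$.
The load at every $t$ is $(d+1)t/d$.

Suppose that $F\ge8(A+2)$ weights are fractional, and let $U(t)$ be the sum of $B[t]$ over these options.
Scan $I$ in increasing order.
Make $t$ a checkpoint if it is the first chore with its value of $a(t)$, or if $U(t)-U(t')>16\cdot2^{a(t)}$, where $t'$ is the previous checkpoint.
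By~\eqref{eq:size}, there are at most $A+F/8$ checkpoints.

Keep the integral weights fixed.
Move the others to a vertex of the polytope that preserves each agent's total weight, the loads at the checkpoints and at $R$, and $\sum_Bz_B\lambda_B$.
By Lemma~\ref{lem:vertex}, at most $2(A+2+F/8)\le F/2$ weights remain fractional.
For $t\in I$, let $t'\le t$ be the last checkpoint.
The load at $t$ falls by at most $U(t)-U(t')\le16\cdot2^{a(t)}$.
Loads at $t\ge R$ do not change.

Initially $F\le R$, so after at most $A$ rounds we have $F<8(A+2)$.
At most $4(A+2)$ agents then have fractional weights.
Each ordinary agent $i$ requests $y_i^\downarrow$, where $y_i$ is the weighted sum of her options.
By~\eqref{eq:floor}, her cost is at most one.

\paragraph{Checking the prefixes.}
For $t\in I$, the floor affects only agents with fractional weights.
The total request on $[t]$ is therefore at least
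\[
t-16A\,2^{a(t)}-4(A+2)+k2^{a(t)}\ge t.
\]
For $t\in[R]\setminus I$, the reserved agents alone request at least $2^A\ge t$.
For $t>R$, the ordinary agents request at least $(d+1)t/d-(d+1)\ge t$, because $R\ge d(d+1)$.
Lemma~\ref{lem:requests} completes the proof.
\end{proof}

\subsection{Goods with Arbitrary Entitlements}\label{sec:goods}

\begin{theorem}\label{thm:goods}
There is a constant $C_0$ such that, if $0<b_i\le\beta\le1/2$ for all $i$ and
\[
\sum_ib_i\le1-C_0\beta\log^2(1/\beta),
\]
then some allocation of the goods satisfies $v_i(X_i)\ge\APS_i(b_i)$ for all $i$.
\end{theorem}

Taking $b_i=\beta=1/d$ gives the goods case of Theorem~\ref{thm:main}(a).

\begin{proof}
Ignore agents with zero APS.
Scale the other shares to one and cap every item value at one.
This preserves the order and the witnessing distributions, which imply $b_iv_i(M)\ge1$.

Fix $\beta'\in\{\beta,\beta/2,\ldots\}$, and let $N'$ consist of the agents with $\beta'/2<b_i\le\beta'$.
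Write $W=\sum_{i\in N'}b_i$, and note that $|N'|\le2/\beta'$.
We construct requests of value at least one with
\begin{equation}\label{eq:group}
\sum_{i\in N'}Y_i[t]\le\bigl(W+O(\beta'\log^2(1/\beta'))\bigr)\,t\qquad\text{for all }t.
\end{equation}
Summing over $\beta'$ and applying Lemma~\ref{lem:requests} then proves the theorem.

Take $R=\lceil2/\beta'^2\rceil$.
Use the options~\eqref{eq:option} of the witnessing distributions, weighted by their probabilities.
Then
\begin{equation}\label{eq:inv}
\sum_Bz_BB[t]\le Wt\quad(t\le R),\qquad\sum_Bz_B\lambda_B\le W.
\end{equation}
By Lemma~\ref{lem:vertex}, we may assume that the number $F$ of fractional weights is at most $2(R+1)\le4R$.
From now on, each agent's weights need only sum to at most one.

\paragraph{Rounding.}
Let $\Lambda=\ln(4R^2)$.
While $F>16\Lambda$, put $\varepsilon=16\Lambda/F$.
Set the fractional weights below $\varepsilon$ to zero.
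Call the other fractional options \emph{live}, and lower their weights by $\varepsilon$.
For $t\le R$, the sum $U(t)$ of $B[t]$ over live options is an integer of size at most $4R^2$.
For each integer $j\ge0$, make the first $t\le R$ with $(1+\varepsilon)^j\le U(t)<(1+\varepsilon)^{j+1}$ a checkpoint, if there is one.
There are at most $1+2\Lambda/\varepsilon=1+F/8$ checkpoints.

Starting from the lowered weights, move the live weights to a vertex $z'$ that maximizes their sum without increasing the checkpoint loads or $\sum_Bz_B\lambda_B$.
At most $2(2+F/8)\le F/2$ weights remain fractional, and the round loses total weight at most $\varepsilon F=16\Lambda$.

To verify~\eqref{eq:inv}, take $t\le R$ with $U(t)>0$ and let $t'\le t$ be its checkpoint.
Let $z$ denote the weights before the round. Summing over live options,
\[
\sum z'_BB[t]\le\sum z'_BB[t']+U(t)-U(t')
\le\sum(z_B-\varepsilon)B[t']+\varepsilon U(t')\le\sum z_BB[t].
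\]
Once $F\le16\Lambda$, set the remaining fractional weights to zero.
The total weight lost is $O(\Lambda^2)$, so all but $O(\Lambda^2)$ agents have an option $B$ of weight one.

\paragraph{The requests.}
Each such agent requests $B^\uparrow$.
The ceilings matter only for $t>R$, where they add at most $|N'|\le\beta't$.
Every other agent requests $(2b_i\one_M)^\downarrow$.
By~\eqref{eq:floor}, this request has value at least $2b_iv_i(M)-1\ge1$, and it adds at most $2\beta't$ to the prefix $[t]$.
This proves~\eqref{eq:group}.
\end{proof}

\subsection{Bundles of Bounded Size}

\begin{theorem}\label{thm:bounded}
Let $n\ge2$ and $k=8s\lceil\log n\rceil$.
Suppose that $d\le n-k$ for chores or $d\ge n+k$ for goods, and that every agent has an optimal $d$-partition with at most $s$ items per bundle.
Then a $1$-out-of-$d$ MMS allocation exists.
\end{theorem}
\begin{proof}
We use the bundles themselves as options, with each agent's weights summing to one.
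Define $F$ and $U$ as in Section~\ref{sec:chores}, and create a checkpoint whenever $U$ has grown by more than $8s$ since the previous checkpoint or the start.
There are fewer than $F/8$ checkpoints.
Moving to a vertex that preserves their loads leaves fewer than $F/4$ fractional weights and changes every load by at most $8s$.
If initially $F\le n^2$, we reach integral weights with every load changed by at most $k$.

For chores, apply this to $d$ agents with weights $1/d$, and let every other agent request chore $1$.
For goods, each agent has $n$ bundles that avoid the first $k$ goods; give them weight $1/n$.
After rounding, the load is zero for $t\le k$ and at most $(t-k)+k$ for $t>k$.
In both cases, Lemma~\ref{lem:requests} applies.
\end{proof}

\section{A Logarithmic Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:main}(b).
The instances in this section need not be IDO.

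\subsection{Three Orders on a Binary Tree}

Let $D$ be a positive integer and $L=2^D$.
A \emph{job} is a pair $(\ell,i)\in\cJ=[D]\times[L]$, and $\ell$ is its \emph{level}.
We identify this job with the interval $[(i-1)2^{D+1-\ell},\,i2^{D+1-\ell}]$.
The jobs inside $[0,L]$ form a binary tree; the others only make all levels equally large.
Let $\prec_0,\prec_1,\prec_2$ order $\cJ$ by midpoint, left endpoint, and right endpoint, respectively, with ties broken arbitrarily.
The three orders agree within each level.

\begin{lemma}\label{lem:tree}
Let $g:\cJ\to\mathbb Z$, let $\beta_1,\ldots,\beta_D\in[0,1/2]$, and put $\xi(\ell,i)=g(\ell,i)-\beta_\ell$.
Suppose that $\xi$ sums to at most $\delta$ on every prefix of $\prec_0$, and to at least $-\delta$ on every prefix of $\prec_1$ and of $\prec_2$.
Then $4\delta\ge\sum_\ell\beta_\ell$.
\end{lemma}
\begin{proof}
Start at $x_1=(1,1)$.
From $x_\ell$, move to its left half if $\xi(x_\ell)<0$, and to its right half otherwise.
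This defines jobs $x_1,\ldots,x_D$ and ends in a unit interval, whose center we call $t$.
Let $P_0,P_1,P_2$ be the sets of jobs whose midpoint, left endpoint, and right endpoint, respectively, is below $t$.
The function $\one_{P_1}+\one_{P_2}-2\cdot\one_{P_0}$ equals $1$ on jobs containing $t$ in their left half, $-1$ on jobs containing $t$ in their right half, and $0$ elsewhere.
Since $g$ is integral,
\[
-4\delta\le\xi(P_1)+\xi(P_2)-2\xi(P_0)=-\sum_\ell|\xi(x_\ell)|\le-\sum_\ell\beta_\ell.\qedhere
\]
\end{proof}

For $\rho\in\{0,1,2\}$, we call the pairs $(\rho,x)$, ordered by $\prec_\rho$, \emph{line} $\rho$.
For each level $\ell$, we merge the three lines into one ranking that respects the order of each line.
The three copies of each level-$\ell$ job are tied, and there are no other ties.
In each gap between consecutive tied triples, and also before the first and after the last, the entries of lines $1$ and $2$ precede those of line $0$.
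Let $\rk_\ell(\rho,x)$ be the resulting integer rank.
It increases strictly along each line, and
\begin{equation}\label{eq:rank}
\rk_\ell(0,x_0)\le\min\{\rk_\ell(1,x_1),\rk_\ell(2,x_2)\}
\ \Longrightarrow\
\exists x:\ x_0\preceq_0x,\ x\preceq_1x_1,\ x\preceq_2x_2.
\end{equation}
Indeed, no entry of line $1$ or $2$ follows an entry of line $0$ within a gap.
So the first tied triple at or after $(0,x_0)$ exists and supplies $x$.

\subsection{The Items and the Agents' Partitions}

Let $d$ be large, and let $\eta>0$ be a small absolute constant fixed in Section~\ref{sec:rigid}. Set
\[
r=\lfloor\eta\sqrt{\log d}\rfloor,\qquad D=r^2,\qquad h=\lfloor D/18\rfloor,\qquad Z=[2^r]^{2r}.
\]
Thus $|Z|=L^2$.
There are $D$ types of agents, one for each level.
Identify $[D]$ with $[r]^2$.
For $\ell=(a,b)$, let $u_\ell\in\{0,1\}^{2r}$ have ones exactly in coordinates $a$ and $r+b$.
The number of $z\in Z$ with $z+2u_\ell\in Z$ is $S=(1-2^{1-r})^2L^2$.
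Let $H=2^J$ be the power of two with
\begin{equation}\label{eq:H}
d/4<HS\le d/2.
\end{equation}
We introduce the items in four groups, and describe the partition $\mathcal P_\ell$ of type $\ell$ along the way.

\paragraph{Tokens.}
For $\rho\in\{0,1,2\}$, $0\le j\le J$, and $x\in\cJ$, there are $h2^j$ copies of a \emph{supply} $Y^+(\rho,j,x)$ and $h2^j$ copies of a \emph{demand} $Y^-(\rho,j,x)$.
As the only exception, the demands $Y^-(0,0,x)$ are omitted.
These tokens have \emph{line} $\rho$, \emph{mass} $2^{-j}$, and \emph{place} $x$.

Call $(\rho,x)$ \emph{active} for $\ell$ if $\rho=0$ and $x$ does not have level $\ell$, or if $\rho\ne0$ and $x$ has level $\ell$.
The partition $\mathcal P_\ell$ contains:
\begin{itemize}
\item $h$ \emph{job bundles} $\{Y^+(0,0,x),Y^-(1,0,x),Y^-(2,0,x)\}$ for each $x$ of level $\ell$;
\item $h2^j$ \emph{splits} $\{Y^+(\rho,j,x),Y^-(\rho,j+1,x),Y^-(\rho,j+1,x)\}$ for each active $(\rho,x)$ and $j<J$;
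\item $h2^j$ \emph{pairs} $\{Y^+(\rho,j,x),Y^-(\rho,j,x)\}$ for each inactive $(\rho,x)$ and each $j$ with $(\rho,j)\ne(0,0)$.
\end{itemize}
The only tokens left over are the $hH$ copies of $Y^+(\rho,J,x)$ for each active $(\rho,x)$.

\paragraph{Grid items.}
There are $H$ copies of $G(p,z)$ for each $p\in\{0,1,2\}$ and $z\in Z$.
The partition $\mathcal P_\ell$ contains $H$ \emph{steps}
\[
\{G(0,z),\,G(1,z+u_\ell),\,G(2,z+2u_\ell)\}
\]
for each of the $S$ possible points $z$.

The tokens and grid items still unused by $\mathcal P_\ell$ form $H$ copies of a list $\mathcal L_\ell$.
This list contains $Y^+(\rho,J,x)$ exactly $h$ times for each active $(\rho,x)$, and each unused kind of grid item once.
Its length $Q=h(D+1)L+3(L^2-S)$ does not depend on $\ell$.

\paragraph{Cycle items.}
Take $D$ disjoint cycles, each with $2Q$ vertices, whose edges are alternately \emph{loaded} and \emph{plain}.
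Assign the entries of $\mathcal L_\ell$ bijectively to the loaded edges of cycle $\ell$, and call the entry of an edge its \emph{cargo}.
There are $H$ copies of an item for each edge, and $H$ \emph{red} and $H$ \emph{blue} items for each vertex.

In $\mathcal P_\ell$, each edge item is bundled with one item for each of its endpoints.
On cycle $\ell$, loaded edges take red endpoints and a copy of their cargo, while plain edges take blue endpoints.
On the other cycles, loaded edges take blue endpoints and no cargo, while plain edges take red endpoints.

Now $\mathcal P_\ell$ uses all items introduced so far.
Since $L^2-S\le4L^2/2^r$, the number of its bundles other than steps is at most $6hDLH+2DQH=o(HS)$.
By~\eqref{eq:H}, we can add empty bundles until there are exactly $d$ bundles.

\paragraph{Keys.}
We give each item one of $18$ \emph{roles}.
A token's role is its sign and line.
A grid item's role is its index $p$, and a vertex item's role is its color.
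All plain edges share one role, and loaded edges have six roles, according to the role of their cargo.

The \emph{shape} of a bundle is its multiset of roles.
The number of bundles of each shape in $\mathcal P_\ell$ does not depend on $\ell$.
For each shape, create that many \emph{keys} of the shape, and add a matching key to every bundle.
Each $\mathcal P_\ell$ is now a partition of the same item set $M$ into $d$ bundles of at most five items.

\subsection{The Values and Costs}

Assign the roles constant weights in $(0,1/5)$ that, together with $1$, are linearly independent over $\mathbb Q$.
The weight $\omega(e)$ of a non-key item is that of its role.
A key has weight one minus the total weight of its shape. Then $\omega(M)=d$.

Call a bundle \emph{exact} if its weight is one.
By linear independence, an exact bundle consists of one key and a set of items with the shape of that key.
We name exact bundles by their shapes: pairs, splits, job bundles, steps, and red or blue cycle bundles.
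The item weights come from a fixed finite set of positive numbers.
Hence there is an absolute constant $\gamma\in(0,1)$ such that every item weighs at least $\gamma$ and every non-exact bundle $X$ has $|\omega(X)-1|\ge\gamma$.
It follows that
\begin{equation}\label{eq:inexact}
|X|\le2\gamma^{-2}\,|\omega(X)-1|\qquad\text{for every non-exact }X.
\end{equation}

We next define additive scores $f_1,f_2,f_3^\ell$, of which only the last depends on the type.
Number the cycle vertices $1,\ldots,V$, where $V=2DQ$, and put $\sigma(w)=w+3Vw^2$.
The sum $\sigma(w)+\sigma(w')$ determines $w+w'$ and $w^2+w'^2$, and hence the multiset $\{w,w'\}$.
Put $\psi(z)=\sum_az_a2^{(r+2)a}$.
This map is injective on $Z$, and for points of $Z$ we have $\psi(z)-2\psi(z')+\psi(z'')=0$ only if $z-2z'+z''=0$.
Let $(\alpha_0,\alpha_1,\alpha_2)=(1,-2,1)$ and $(\nu_0,\nu_1,\nu_2)=(2,1,1)$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
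\begin{tabular}{@{}llll@{}}
\toprule
Item & $f_1$ & $f_2$ & $f_3^\ell$\\
\midrule
$Y^\pm(\rho,j,x)$ & $0$ & $\pm2^{-j}$ & $\pm\nu_\rho2^{-j}4^{-\rk_\ell(\rho,x)}$\\
$G(p,z)$ & $0$ & $\alpha_p\psi(z)$ & $-\alpha_p\|z-pu_\ell\|_2^2$\\
Red or blue vertex $w$ & $\sigma(w)$ & $0$ & $0$\\
Plain edge $ww'$ & $-\sigma(w)-\sigma(w')$ & $0$ & $0$\\
Loaded edge $ww'$ with cargo $e$ & $-\sigma(w)-\sigma(w')$ & $-f_2(e)$ & $-f_3^\ell(e)$\\
\bottomrule
\end{tabular}
\end{center}

Keys have zero scores, with two exceptions.
The key of a job bundle has $f_2=1$.
The key of a blue bundle with a loaded edge has $f_2$ larger than $|f_2(e)|$ for every cargo $e$.

For sufficiently small $\varepsilon>0$, the valuation and the cost function of type $\ell$ are
\[
v_\ell=\omega+\varepsilon f_1+\varepsilon^2f_2+\varepsilon^3f_3^\ell,
\qquad
c_\ell=\omega-\varepsilon f_1-\varepsilon^2f_2-\varepsilon^3f_3^\ell.
\]
Both are positive on every item.
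Moreover, $v_\ell(X)\ge1$ implies $\omega(X)\ge1$, and $c_\ell(X)\le1$ implies $\omega(X)\le1$.
For an exact bundle $X$, each of the conditions $v_\ell(X)\ge1$ and $c_\ell(X)\le1$ holds precisely when $(f_1(X),f_2(X),f_3^\ell(X))$ is lexicographically nonnegative.
We then say that type $\ell$ \emph{accepts} $X$.

\paragraph{Summary.}
In $\mathcal P_\ell$, the blue bundles with a loaded edge have $f_1=0$ and $f_2>0$.
All its other bundles have $f_1=f_2=f_3^\ell=0$.
Hence type $\ell$ accepts every bundle of $\mathcal P_\ell$.
Its $1$-out-of-$d$ share is therefore at least one for goods and at most one for chores.

\subsection{Accepted Bundles Miss Many Items}\label{sec:rigid}

\begin{lemma}\label{lem:miss}
Let $\mathcal F$ be a family of disjoint exact bundles, each assigned to a type that accepts it, with at most $2d/D$ bundles per type.
Then $\Omega(D)$ items lie in no bundle of $\mathcal F$.
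\end{lemma}
\begin{proof}
Let $\kappa$ be one plus the number of missed items. We may assume that $\kappa\le D$.
We write $\err$ for any quantity of absolute value at most $2^{O(D)}$, where the implied constant is absolute and independent of $\eta$.
In particular, $Q$, $V$, and all values of $\sigma$ and $\psi$ have this form.
Since $H\ge d/(4L^2)$, we can fix $\eta$ so small that every term $\err/H$ below has absolute value at most $d^{-1/2}$.

\paragraph{Step 1: The cycles define proportions $\theta_\ell$.}
We have $f_1(M)=0$, and $f_1$ is a nonnegative integer on each bundle of $\mathcal F$.
Thus only $\err$ bundles have $f_1>0$.
Call them \emph{faulty}; they are all cycle bundles.
In every other cycle bundle, the two vertex items are the endpoints of the edge item.

For an edge $e$, let $q(e)$ count the non-faulty red bundles on $e$.
If $e$ and $e'$ share a vertex, counting the red items of that vertex gives $q(e)+q(e')=H+\err$.
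Going around cycle $\ell$, we find $\theta_\ell\ge0$ such that
\begin{equation}\label{eq:theta}
q(e)=\theta_\ell H+\err\qquad\text{for every loaded edge $e$ of cycle $\ell$}.
\end{equation}
Call a non-faulty red bundle with a loaded edge a \emph{carrier}.
Its shape forces it to contain one token or grid item, its \emph{content}, which has the same role as the cargo of the edge.
There are $QH$ keys for these shapes, and all but $\err$ of them lie in carriers. Hence
\begin{equation}\label{eq:sum}
\sum_\ell\theta_\ell=1+\err/H.
\end{equation}

\paragraph{Step 2: The grid forces $\theta_\ell\le9/D$.}
All but $\err$ grid items lie in steps or carriers.
The score $f_2$ sums to zero over all grid items, and also over the grid entries of each $\mathcal L_\ell$.
The $f_2$ score of a carrier is that of its content minus that of its cargo.
By~\eqref{eq:theta}, the total $f_2$ score of the steps and the carriers of grid items is therefore $\err$.

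These bundles have $f_1=0$, so each has a nonnegative integer $f_2$ score.
All but $\err$ of them thus have $f_2=0$.
In such a carrier, the content is a copy of the cargo.
Such a step has the form $\{G(0,z),G(1,z+u),G(2,z+2u)\}$, apart from its key.
Its score $f_3^\ell$ is $-2\|u-u_\ell\|_2^2$, so $u=u_\ell$ if it is assigned to type $\ell$.

Fix $\ell=(a,b)$, and let $n_\ell$ count the steps with $f_2=0$ assigned to type $\ell$.
Define $\phi(G(p,z))=\alpha_pz_az_{r+b}/2$, and let $\phi$ vanish on other items.
Then $\phi(M)=0$.
On a step with difference $u_{\ell'}$, the sum of $\phi$ is $1$ if $\ell'=\ell$ and $0$ otherwise.
Applying this to $\mathcal P_{\ell'}$ shows that $\phi(\mathcal L_{\ell'})$ is $-S$ if $\ell'=\ell$ and $0$ otherwise.
Applying it to $\mathcal F$ and using~\eqref{eq:theta} gives
\[
0=\phi(M)=n_\ell-\theta_\ell HS+\err.
\]
Since $n_\ell\le2d/D$ and $HS>d/4$, we obtain $\theta_\ell\le9/D$.

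Put $\beta_\ell=h\theta_\ell\in[0,1/2]$, and write $\beta(P)=\sum_{(\ell,i)\in P}\beta_\ell$ for $P\subseteq\cJ$.

\paragraph{Step 3: The tokens give prefix bounds with error $O(\kappa)$.}
Fix a line $\rho$.
Let $\mathcal G_\rho$ consist of the pairs, splits, and carriers of $\mathcal F$ that contain tokens of this line.
In such a carrier, we regard the loaded edge as a demand with the mass and place of its cargo.
This agrees with its scores $f_2$ and $f_3^\ell$.
Each $X\in\mathcal G_\rho$ then has one supply and one or two demands.

For a prefix $P$ of $\prec_\rho$, let $\Delta_P(X)$ be the supply mass minus the demand mass of $X$, counting only places in $P$.
In particular, $\Delta_\cJ(X)=f_2(X)\ge0$.
Let $m_\rho(P)$ be the total mass of the line-$\rho$ tokens with places in $P$ that lie in job bundles.
We claim that
\begin{equation}\label{eq:balance}
\sum_{X\in\mathcal G_\rho}\Delta_P(X)\le\kappa+
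\begin{cases}
\beta(P)-m_0(P)&\text{if }\rho=0,\\
m_\rho(P)-\beta(P)&\text{if }\rho\ne0.
\end{cases}
\end{equation}
To see this, consider all tokens of line $\rho$ with places in $P$.
Their supply mass minus their demand mass is $h|P|$ if $\rho=0$, and zero otherwise.
By~\eqref{eq:theta} and~\eqref{eq:sum}, the loaded edges of the carriers add demand mass
\[
\sum_\ell h\theta_\ell\,\bigl|\{x\in P:(\rho,x)\text{ is active for }\ell\}\bigr|+\frac{\err}{H}
=\frac{\err}{H}+
\begin{cases}
h|P|-\beta(P)&\text{if }\rho=0,\\
\beta(P)&\text{if }\rho\ne0.
\end{cases}
\]
Job bundles hold supplies of line $0$ and demands of lines $1$ and $2$.
Missed tokens have total mass at most $\kappa-1$, and all tokens in faulty bundles are supplies.
Removing these three groups of tokens proves~\eqref{eq:balance}.

First take $P=\cJ$.
The left side of~\eqref{eq:balance} is nonnegative, and $\beta(\cJ)=hL+\err/H$.
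Thus $m_1(\cJ)$ and $m_2(\cJ)$ are at least $hL-O(\kappa)$.
There are only $hL$ keys for job bundles, and every mass is either one or at most $1/2$.
Hence at least $hL-O(\kappa)$ job bundles have two demands of mass one. Call them \emph{full}.
In a full bundle, $f_2\ge0$ forces the supply to have mass one, and then $f_2=0$.
So $m_\rho(\cJ)=hL-O(\kappa)$ for all three lines, and~\eqref{eq:balance} gives
\begin{equation}\label{eq:waste}
\sum_{X\in\mathcal G_\rho}f_2(X)=O(\kappa).
\end{equation}

Now let $P$ be any prefix of $\prec_\rho$.
We show that $\Delta_P(X)\ge-3f_2(X)$ for all $X\in\mathcal G_\rho$.
\begin{itemize}
\item Suppose $f_2(X)>0$. Since masses are powers of two, the demands have at most $3/4$ of the supply's mass. Their total mass is then at most $3f_2(X)$.
\item Suppose $f_2(X)=0$. Then each demand has at least half the supply's mass, and $f_3^\ell(X)\ge0$ for the assigned type $\ell$. A demand whose place strictly preceded that of the supply would contribute at least twice as much to $f_3^\ell$ in absolute value, which is impossible. Hence $\Delta_P(X)\ge0$.
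\end{itemize}
Together with~\eqref{eq:balance} and~\eqref{eq:waste}, this yields, on the prefixes of the respective orders,
\begin{equation}\label{eq:prefix}
m_0(P)\le\beta(P)+O(\kappa),\qquad m_\rho(P)\ge\beta(P)-O(\kappa)\quad(\rho=1,2).
\end{equation}

\paragraph{Step 4: The job bundles round $\beta$.}
Consider a full job bundle assigned to type $\ell$, with places $x_0,x_1,x_2$ on the three lines.
Since it has $f_1=f_2=0$, acceptance gives
\[
2\cdot4^{-\rk_\ell(0,x_0)}\ge4^{-\rk_\ell(1,x_1)}+4^{-\rk_\ell(2,x_2)}.
\]
The ranks are integers, so the hypothesis of~\eqref{eq:rank} holds.
Charge the bundle to a job $x$ given by~\eqref{eq:rank}, and let $g(x)$ count the bundles charged to $x$.

For a prefix $P$ of $\prec_0$, the condition $x\in P$ implies $x_0\in P$, so $g(P)\le m_0(P)$.
For a prefix $P$ of $\prec_\rho$ with $\rho\ne0$, the condition $x_\rho\in P$ implies $x\in P$.
As only $O(\kappa)$ job bundles are not full, $g(P)\ge m_\rho(P)-O(\kappa)$.
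By~\eqref{eq:prefix}, Lemma~\ref{lem:tree} applies with $\delta=O(\kappa)$.
Finally, \eqref{eq:sum} gives $\sum_\ell\beta_\ell\ge h/2$.
Hence $\kappa=\Omega(h)=\Omega(D)$.
\end{proof}

\subsection{The Final Analysis}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(a) follows from Theorems~\ref{thm:chores} and~\ref{thm:goods}.
For part~(b), let $k=\lfloor c\log n\rfloor$.
Use the construction above with $d=n+k$ for goods and $d=n-k$ for chores.
Distribute the $n$ agents among the $D$ types as evenly as possible, so that each type has at most $2d/D$ agents.

Suppose that $(X_1,\ldots,X_n)$ is a $1$-out-of-$d$ MMS allocation.
Every bundle has weight at least one for goods, and at most one for chores.
Since $\omega(M)=d$, in both cases
\[
\sum_i|\omega(X_i)-1|=k.
\]
By~\eqref{eq:inexact}, the non-exact bundles contain at most $2k/\gamma^2$ items.
The exact bundles are accepted by their owners, so Lemma~\ref{lem:miss} gives $2k/\gamma^2=\Omega(D)=\Omega(\log n)$.
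This is a contradiction when $c$ is small enough.

The same weight argument shows that every bundle of an optimal $d$-partition is exact, and hence has at most five items.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGST24} H.~Akrami, J.~Garg, E.~Sharma, and S.~Taki. Improving approximation guarantees for maximin share. In \emph{EC}, 2024.
\bibitem{ARSW17} H.~Aziz, G.~Rauchecker, G.~Schryen, and T.~Walsh. Algorithms for max-min share fair allocation of indivisible chores. In \emph{AAAI}, 2017.
\bibitem{BEF24} M.~Babaioff, T.~Ezra, and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. \emph{Math. Oper. Res.}, 2024.
\bibitem{BK20} S.~Barman and S.~K. Krishnamurthy. Approximation algorithms for maximin fair division. \emph{ACM Trans. Econ. Comput.}, 2020.
\bibitem{BRS25} S.~Barman, S.~Rammohan, and A.~Sethia. Exact maximin share fairness via adjusted supply. arXiv:2502.03789, 2025.
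\bibitem{Bud11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J. Political Economy}, 2011.
\bibitem{Dor26} I.~Doron-Arad. Additive $\Omega(\log^*\mathrm{OPT})$ gap for bin packing with three items per bin. arXiv:2611.09447, 2026.
\bibitem{EKRS10} F.~Eisenbrand, N.~Kakimura, T.~Rothvo{\ss}, and L.~Sanit\`a. Set covering with ordered replacement: Additive and multiplicative gaps. arXiv:1012.3295, 2010.
\bibitem{EPR13} F.~Eisenbrand, D.~P\'alv\"olgyi, and T.~Rothvo{\ss}. Bin packing via discrepancy of permutations. \emph{ACM Trans. Algorithms}, 2013.
\bibitem{EG26} T.~Ezra and T.~Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.
\bibitem{FG26a} U.~Feige and V.~Grinberg. Work on approximate MMS allocations to agents selected from a larger pool, 2026. Cited through the account in~\cite[Section~3.2]{LLTWZ26}.
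\bibitem{FG26b} U.~Feige and V.~Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.
\bibitem{GHS25} J.~Garg, X.~Huang, and E.~Segal-Halevi. Improved maximin share approximations for chores by bin packing. In \emph{AAAI}, 2025.
\bibitem{HSS22c} H.~Hosseini, A.~Searns, and E.~Segal-Halevi. Ordinal maximin share approximation for chores. In \emph{AAMAS}, 2022.
\bibitem{HSS22g} H.~Hosseini, A.~Searns, and E.~Segal-Halevi. Ordinal maximin share approximation for goods. \emph{J. Artif. Intell. Res.}, 2022.
\bibitem{KK82} N.~Karmarkar and R.~M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. In \emph{FOCS}, 1982.
\bibitem{KPW18} D.~Kurokawa, A.~D. Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{J. ACM}, 2018.
\bibitem{LLTWZ26} Z.~Lin, S.~Liu, B.~Tao, X.~Wu, and Y.~Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.
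\bibitem{LWZ26} Z.~Lin, X.~Wu, and S.~Zhou. Best-of-many-worlds MMS allocation for chores with sublinear disposals. arXiv:2611.04884, 2026.
\bibitem{MW26} S.~Ma and X.~Wu. MMS allocation for chores with item disposals. arXiv:2610.25320, 2026.
\bibitem{NNN12} A.~Newman, O.~Neiman, and A.~Nikolov. Beck's three permutations conjecture: A counterexample and some consequences. In \emph{FOCS}, 2012.
\bibitem{OAI26} OpenAI. Additive hardness and unbounded configuration gaps in bin packing. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{QWZZ26} J.~Qiu, X.~Wu, C.~Zhang, and S.~Zhou. All-but-one MMS allocation for chores. In \emph{WWW}, 2026.
\end{thebibliography}

\appendix
\section{AMMS and Disposals}\label{app:amms}

\begin{corollary}
There is $k=O(\log^2n)$ such that every chores instance admits each of the following.
\begin{enumerate}
\item For any prescribed agent, an allocation that is $(k+1)$-MMS for her and MMS for all others.
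\item For any prescribed set of $k$ agents, an allocation that is $2$-MMS for them and MMS for all others.
\item An MMS allocation of all but at most $k\lceil m/n\rceil$ chores.
\end{enumerate}
Moreover, for all large $n$, some instance requires $\Omega(\log n)$ disposals to give every agent her MMS.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:chores}, there is $k=O(\log^2n)$ such that any $n+k$ agents admit a $1$-out-of-$n$ MMS allocation.
We add $k$ auxiliary agents to the instance.
For the first two statements, they are copies of the prescribed agents, who then take over their bundles.
For the third, they assign cost one to every chore, so each receives at most $\lceil m/n\rceil$ chores, which we discard.

For the lower bound, use the chores of Section~\ref{sec:lower} with $d=n$, and distribute the agents evenly among the types.
Suppose that $k'\le\log n$ disposals suffice.
Give each discarded chore to a new agent of type $1$.
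This is a $1$-out-of-$d$ MMS allocation for $d+k'$ agents, with at most $2d/D$ agents per type.
The argument of Section~\ref{sec:final} gives $k'=\Omega(\log n)$.
\end{proof}

\end{document}
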